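\documentclass[aps,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\texttt{g}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Self-gravitating Higgs domain walls for any gauge group:\\
exact mode counting and the stable symmetry breaking patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study self-gravitating Higgs domain walls in five dimensions for an arbitrary
compact gauge group, scalar representation and potential. The number of 4D
tachyons of the coupled Einstein-Yang-Mills-Higgs system equals the number of
negative eigenvalues of one regular Schr\"odinger operator, which does not contain
the gauge coupling. The same operator counts the massless scalars, and there are
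no localized massive scalars or gauge bosons. For an adjoint Higgs field, every
crossing of a root hyperplane produces exactly two tachyons, so a stable wall stays
in one Weyl chamber. This restricts the boundary conditions of stable $Z_2$ walls
to an explicit list, and we realize every entry with a polynomial potential. The
proposed $SO(10)$ and $E_6$ walls with the standard model group on their core are
unstable for every potential. The smallest rank that admits this group is six,
and we give exact stable $SU(7)$ examples. We also obtain the mass and width of
the quasi-localized gauge bosons on a smooth wall.
\end{abstract}

\maketitle

\section{Introduction}

A scalar kink coupled to 5D gravity gives a smooth version of the Randall-Sundrum
brane \cite{RS,DFGK}. If the scalar carries a representation of a group $G$, the
subgroups $H_\pm$ left unbroken on the two sides may be embedded differently, and
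only a common subgroup $H_0$ survives on the core \cite{PV,DTVW}. Together with
the Dvali-Shifman mechanism \cite{DS}, this suggests a dynamical origin for the
gauge group of a braneworld. Topology does not select the relative orientation of
the two vacua, so the stability of such a wall requires a calculation.

These calculations have been made one model at a time. Two exact self-gravitating
$SU(5)\times Z_2$ walls were found in Ref.~\cite{Melfo}. Their stability was shown
in Ref.~\cite{PR} for a global symmetry and by Pantoja \cite{Pantoja} for a local
one. The latter work also showed that gauging removes the trapped Nambu-Goldstone
modes and leaves quasi-localized vectors. Neither wall has the standard model
group on its core, and finding one that does is posed as a problem in
Refs.~\cite{Pantoja,kink19}.

There are several candidates and conjectures. Ref.~\cite{E6} proposed an $E_6$
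wall with $SU(5)$ on the core, and left open whether an $SO(10)$ wall with core
$U(3)\times U(2)$ is stable for some potential. Ref.~\cite{Chavez} concluded that
gravity stabilizes this $SO(10)$ wall. Pogosian and Vachaspati \cite{PV}
conjectured that one particular class of $SU(2n+1)$ kinks is the stable one for
every potential.

General results are available when there are no gauge fields. For one scalar on
an interval, stability is governed by the zeros of its derivative
\cite{LS,Olechowski}. For several scalars, Aybat and George \cite{AG} reduced the
problem to coupled Schr\"odinger equations and excluded tachyons when there is a
superpotential. George \cite{George} showed how a matrix of zero-energy solutions
of those equations detects massless and negative modes.

Here we count the modes of the full gauged system, with no assumption on the
group, the representation or the potential. We then classify the boundary
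conditions of stable adjoint $Z_2$ walls and settle the stability of the
candidates above. We use the gauge-invariant variables of
Refs.~\cite{Giovannini,Pantoja}. Counting instabilities by nodes goes back to
Sturm and is familiar for Einstein-Yang-Mills solitons \cite{Brodbeck}. Counting
them by root hyperplanes has a precedent in the theory of monopoles \cite{HOR}.

The walls are introduced in Sec.~\ref{walls} and their fluctuations in
Sec.~\ref{fluct}. The general mode count is proved in Sec.~\ref{reduction} and
applied to adjoint walls in Sec.~\ref{adjoint}. Sec.~\ref{concl} collects the
conclusions, and three appendices contain the longer derivations.

\section{Self-gravitating local $G$ domain walls}\label{walls}

Let $G$ be a compact Lie group with Lie algebra $\fg$, and let $\Phi$ take values
in a finite-dimensional real orthogonal representation. For any smooth invariant
potential $V$, consider
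\begin{equation}
S=\int d^4x\,dy\sqrt{-g}\left[\tfrac12R-\tfrac12|D\Phi|^2-V(\Phi)
-\tfrac14|F|^2\right],\qquad D_a\Phi=\nabla_a\Phi-\g A_a\Phi .
\end{equation}
In a background with 4D Poincar\'e invariance, $A_\mu=0$ and $A_y$ can be gauged
away. With $ds^2=e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$, the field equations are
\begin{equation}\label{bg}
\Phi''+4A'\Phi'=\nabla V,\qquad 3A''=-|\Phi'|^2,\qquad
6A'^2=\tfrac12|\Phi'|^2-V .
\end{equation}
Primes always denote $y$ derivatives. By a \emph{wall} we mean a smooth solution
on the whole line such that
\begin{equation}\label{asym}
\Phi\to\Phi_\pm,\qquad \Phi'\to0,\qquad A'\to\mp k_\pm
\qquad(y\to\pm\infty),\qquad k_\pm>0 .
\end{equation}
Then $\Phi$, $\Phi'$, $\Phi''$, $A'$ and $A''$ are bounded, and $e^A$ decays
exponentially at both ends. We write $H_\pm$ for the stabilizers of $\Phi_\pm$.
The core group $H_0\subset H_+\cap H_-$ is the subgroup that fixes $\Phi(y)$ for
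all $y$.

For $\sigma\in\fg$, invariance of $V$ makes
$e^{4A}\langle\sigma\Phi,\Phi'\rangle$ constant. It vanishes at infinity, so
\begin{equation}\label{gauss}
\langle\sigma\Phi,\Phi'\rangle=0 .
\end{equation}
This is also the background Yang-Mills equation.

\section{Fluctuations of the wall}\label{fluct}

\subsection{Gauge-invariant variables}

The tensor and vector fluctuations of the metric decouple and obey the same
equations as for an abelian wall. Their only normalizable mode is the massless 4D
graviton \cite{Giovannini,Pantoja}. In the longitudinal gauge the scalar
fluctuations of the metric are
\begin{equation}
ds^2=e^{2A}(1+2\psi)\eta_{\mu\nu}dx^\mu dx^\nu+(1+2\omega)dy^2 .
\end{equation}
Let $\varphi$ and $\mathcal A_a$ be the fluctuations of the Higgs and gauge fields,
and define $\rho(y)\sigma=\g\,\sigma\Phi(y)$. Write
$\mathcal A_\mu=a_\mu+\partial_\mu\chi$ with $\partial^\mu a_\mu=0$. The
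gauge-invariant combinations are $a_\mu$ and
\begin{equation}
u=\varphi-\rho\chi,\qquad \beta_\fg=\mathcal A_y-\chi' .
\end{equation}

It is useful to treat translations along $y$ as one more gauge generator. On
$\fg\oplus\mathbb R$ define
\begin{equation}\label{defR}
\cR(y)(\sigma,s)=\g\,\sigma\Phi+\sqrt{2/3}\,s\,\Phi',\qquad
\beta=(\beta_\fg,-\sqrt6\,\psi),\qquad \Pi=u'-\cR\beta ,
\end{equation}
and introduce the symmetric matrix
\begin{equation}\label{defU}
U(y)=\Hess V(\Phi)+\tfrac43\,\Phi'\Phi'^{\,T}.
\end{equation}
The functions $\cR$, $\cR'$ and $U$ are bounded and satisfy
\begin{equation}\label{ident}
(e^{4A}\cR')'=e^{4A}U\cR,\qquad \cR^T\cR'=\cR'^{\,T}\cR .
\end{equation}
For the first identity, act on the first equation in (\ref{bg}) with $\sigma$ or
with $\partial_y$, and use (\ref{gauss}) and $3A''=-|\Phi'|^2$. It implies that
$e^{4A}(\cR^T\cR'-\cR'^{\,T}\cR)$ is constant. This constant vanishes at infinity,
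which gives the second.

\subsection{Linearized perturbation equations}

Consider modes proportional to $e^{ip\cdot x}$, with $p^2=-m^2$. We show in
Appendix~\ref{appA} that $\omega=-2\psi$ and that the whole spin-0 system is
\begin{align}
(e^{4A}\Pi)'&=e^{4A}(Uu+\cR'\beta)-m^2e^{2A}u, \label{ea}\\
m^2\beta&=e^{2A}(\cR'^{\,T}u-\cR^T\Pi), \label{eb}\\
(e^{2A}\beta)'&=e^{2A}\cR^Tu . \label{ec}
\end{align}
These equations are regular where $A'$ or $\Phi'$ vanishes, and also where the
rank of $\rho$ drops. A mode is normalizable if its 4D kinetic coefficient
\begin{equation}\label{norm}
\|(u,\beta)\|^2=\int e^{2A}\left(|u|^2+|\beta|^2\right)dy
\end{equation}
is finite. As in Ref.~\cite{Pantoja}, massless modes are the solutions at $m^2=0$.
We call a wall \emph{stable} if it has no normalizable mode with $m^2<0$.

By (\ref{ea}) and (\ref{ident}),
\[
[e^{4A}(\cR'^{\,T}u-\cR^T\Pi)]'=m^2e^{2A}\cR^Tu .
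\]
Thus the constraint (\ref{ec}) follows from (\ref{ea}) and (\ref{eb}) whenever
$m^2\neq0$.

Each polarization of $a_\mu$ has norm $\int|a|^2dy$ and satisfies
\begin{equation}\label{vec}
-(e^{2A}a')'+e^{2A}\rho^T\rho\,a=m^2a .
\end{equation}

\section{Dimensional reduction}\label{reduction}

\subsection{Tachyonic scalars}

Equations (\ref{ea}) and (\ref{eb}) are the eigenvalue equations, in the norm
(\ref{norm}), of the quadratic form
\begin{equation}
Q[u,\beta]=\int e^{4A}\left(|u'-\cR\beta|^2+2\langle\cR'\beta,u\rangle
+\langle u,Uu\rangle\right)dy .
\end{equation}
Its domain consists of the pairs of finite norm with $e^{2A}u'\in L^2$. Smooth
compactly supported pairs are dense in this domain, by cutting off and smoothing.
The last two terms are bounded forms, so $Q$ is closed and bounded below. It
therefore defines a self-adjoint operator $\mathsf H$.

For $m^2\ne0$, the eigenvectors of $\mathsf H$ are exactly the normalizable modes.
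Indeed, eliminating $\beta$ leaves a regular first-order system for $(u,\Pi)$, so
eigenvectors are smooth. Conversely, take any solution of finite norm, multiply
(\ref{ea}) by $\eta^2u$ for a cutoff $\eta$, and integrate by parts. This bounds
$\int\eta^2e^{4A}|\Pi|^2$ uniformly as $\eta\to1$, so the solution lies in the
domain of $Q$.

Now make the nonlocal change of variable
\begin{equation}\label{T}
w=u-\cR\theta,\qquad \theta(y)=\int_0^y\beta .
\end{equation}
By (\ref{asym}), $e^{A(y)-A(s)}\le Ce^{-c|y-s|}$ for $s$ between $0$ and $y$, with
some $c>0$. Young's inequality then gives
\begin{equation}\label{hardy}
\int e^{2A}|\theta|^2dy\le C'\int e^{2A}|\beta|^2dy .
\end{equation}
Hence $(u,\beta)\mapsto(w,\beta)$ is bounded, has a bounded inverse, and preserves
the domain of $Q$.

We have $\Pi=w'+\cR'\theta$. Using both identities (\ref{ident}), the integrand of
$Q$ becomes
\begin{equation}
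e^{4A}\left(|w'|^2+\langle w,Uw\rangle\right)
+\left[e^{4A}\langle\cR'\theta,\,2w+\cR\theta\rangle\right]' .
\end{equation}
The expression in square brackets is integrable by (\ref{hardy}), and so is its
derivative. It therefore tends to zero at both ends, and
\begin{equation}\label{Qq}
Q[u,\beta]=q[w]\equiv\int e^{4A}\left(|w'|^2+\langle w,Uw\rangle\right)dy .
\end{equation}

Let $L$ be the operator of $q$ in $L^2(e^{2A}dy)$. In the conformal coordinate
$dz=e^{-A}dy$, which covers the whole line,
\begin{equation}\label{L}
e^{3A/2}Le^{-3A/2}=-\partial_z^2+\tfrac94A_z^2+\tfrac32A_{zz}
+e^{2A}\left(\Hess V+\tfrac43\Phi'\Phi'^{\,T}\right).
\end{equation}
The potential is $O(e^{2A})$, so the negative part of $L$ is compact. By
(\ref{Qq}), $Q$ is bounded below by a compact form, and the negative spectrum of
$\mathsf H$ is also discrete.

For either operator, the number of negative eigenvalues is the largest dimension
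of a subspace on which its form is negative definite. By (\ref{Qq}), the map
$(u,\beta)\mapsto w$ is injective on any such subspace for $Q$ and sends it to one
for $q$. The map $w\mapsto(w,0)$ does the converse. Therefore
\begin{equation}\label{count}
\boxed{\,N_{\rm tach}=\#\{\text{negative eigenvalues of }L\}\,}
\end{equation}
counted with multiplicity. The operator $L$ does not contain $\g$. So gauging a
symmetry neither creates nor removes a tachyon, for any value of the coupling.

As a check, suppose that $V=\frac12|\nabla\mathcal W|^2-\frac23\mathcal W^2$,
$\Phi'=\nabla\mathcal W$ and $A'=-\mathcal W/3$. With $\mathsf S=\Hess\mathcal W$
one finds $U=\mathsf S^2+\mathsf S'+4A'\mathsf S$, so
$q=\int e^{4A}|w'-\mathsf Sw|^2\geq0$. This recovers the theorem of
Ref.~\cite{AG} and extends it to gauged walls.

\subsection{Massless scalars}

By (\ref{Qq}), $\ker\mathsf H$ consists of the pairs with $w\in\ker L$ and $\beta$
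arbitrary. It contains the space $\mathcal G$ of pairs $(\cR\vartheta,\vartheta')$
with $\vartheta'\in L^2(e^{2A}dy)$. In the variables (\ref{T}), $\mathcal G$ is
the closed subspace on which $w=\cR c$ for a constant $c\in\fg\oplus\mathbb R$.

Compactly supported $\vartheta$ give a dense subset of $\mathcal G$. Integration
by parts then shows that (\ref{ec}) is equivalent to orthogonality to
$\mathcal G$. So the massless modes form the orthogonal complement of $\mathcal G$
in $\ker\mathsf H$, which is isomorphic to $\ker L/\{\cR c\}$. By (\ref{gauss}),
the functions $\cR c$ span a space of dimension $\dim(G/H_0)+1$ when $\g\ne0$.
Hence
\begin{equation}\label{zero}
\boxed{\,N_{\rm massless}=\dim\ker L-\dim(G/H_0)-1\qquad(\g\neq0).\,}
\end{equation}
The Nambu-Goldstone modes and the translation mode are removed, and every other
zero mode of $L$ survives. For $\g=0$ the term $\dim(G/H_0)$ is absent.

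\subsection{Massive scalars and gauge bosons}

For $m^2>0$, eliminate $\beta$ with (\ref{eb}) and set $\xi=e^{3A/2}u$ and
$\varpi=e^{5A/2}\Pi+\frac32A_z\xi$. Then
\begin{equation}
\xi_z=\varpi+O(e^{2A}),\qquad \varpi_z=-m^2\xi+O(e^{2A}),
\end{equation}
where the errors are linear in $(\xi,\varpi)$. Since
$\int e^{2A}dz=\int e^Ady<\infty$, every nonzero solution approaches a nonzero
sinusoid in $z$. Thus $\int|\xi|^2dz$ diverges and the mode is not normalizable.

The same argument applies to (\ref{vec}) for $m^2>0$, because $e^{A/2}a$ obeys a
Schr\"odinger equation in $z$ with potential $O(e^{2A})$. For $m^2\le0$,
(\ref{vec}) shows that $e^{2A}(|a|^2)'$ is nondecreasing. Then $|a|$ is either
constant or grows towards one end, and it is not square integrable unless $a=0$.

In summary, the normalizable modes of \emph{any} wall are the graviton and the
scalars counted by (\ref{count}) and (\ref{zero}).

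\section{Walls with an adjoint Higgs field}\label{adjoint}

\subsection{Fluctuations along the root planes}

From now on $G$ is connected and simple, and $\Phi\in\fg$. Equation (\ref{gauss})
says that $[\Phi,\Phi']=0$, so $\Phi(0)$ and $\Phi'(0)$ lie in one Cartan
subalgebra $\ft$. Since $\nabla V$ is tangent to $\ft$, uniqueness for (\ref{bg})
keeps $\Phi(y)$ in $\ft$ for all $y$.

Decompose $\fg=\ft\oplus\bigoplus_{\alpha>0}\mathfrak m_\alpha$ into $\ft$ and the
real root planes, and put
\begin{equation}
f_\alpha(y)=\alpha(\Phi(y)).
\end{equation}
The Lie algebra $\fh_0$ of $H_0$ is the sum of $\ft$ and the planes with
$f_\alpha\equiv0$. The symmetric matrix $U$ commutes with the maximal torus, so it
acts on each $\mathfrak m_\alpha$ as a scalar $U_\alpha$. The symmetry zero modes
$[\sigma,\Phi]$ with $\sigma\in\mathfrak m_\alpha$ give
\begin{equation}\label{feq}
(e^{4A}f_\alpha')'=e^{4A}U_\alpha f_\alpha .
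\end{equation}

We need Sturm's theorem in the following form, for a one-component form $q$ as in
(\ref{Qq}). Suppose that $f\not\equiv0$ solves (\ref{feq}), with $f$ and $f'$
bounded, and has $n$ zeros $y_j$. Then $q$ has exactly $n$ negative directions,
and its kernel is spanned by $f$.

To prove this, note that the zeros are simple. A test function vanishing at all
$y_j$ is $f\eta$ with $\eta$ smooth, and
$q[f\eta]=\int e^{4A}f^2\eta'^2\ge0$. So there are at most $n$ negative
directions. Next let $e_j=f$ for $y>y_j$ and $e_j=0$ otherwise. Integration by
parts gives
\[
q(e_j,w)=-e^{4A}f'w\big|_{y_j},\qquad\text{and so}\qquad q(e_i,e_j)=0 .
\]
Choose test functions $\zeta_j$ with $e^{4A}f'\zeta_j|_{y_i}=\delta_{ij}$. On the
vectors $e_j+\varepsilon\zeta_j$ the matrix of $q$ is
$-2\varepsilon\delta_{ij}+O(\varepsilon^2)$, which is negative definite for small
$\varepsilon>0$. If $n=\infty$, this applies to every finite set of zeros.
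Finally, for $w$ in the kernel the Wronskian $e^{4A}(fw'-f'w)$ is constant and
integrable, hence zero.

Let $n_\alpha$ be the number of zeros of $f_\alpha$, and let $N_0$ be the number
of negative eigenvalues of $L$ on $\fh_0$. Each root plane has dimension two, so
(\ref{count}) and (\ref{zero}) become
\begin{equation}\label{roots}
\boxed{\,N_{\rm tach}=N_0+2\sum_{\alpha>0,\ f_\alpha\not\equiv0}n_\alpha ,\,}
\qquad N_{\rm massless}=\dim\ker L|_{\fh_0}-1 .
\end{equation}
In particular, the boundary conditions alone give a bound valid for every
potential and every $\g$:
\begin{equation}\label{bound}
N_{\rm tach}\ \ge\ 2\,\#\{\alpha>0:\ \alpha(\Phi_+)\,\alpha(\Phi_-)<0\}.
\end{equation}

The right-hand side also bounds from below the number of unstable directions of a
wall without gravity. In that case $A=0$, $\psi$ is absent, $U=\Hess V$, and still
$Q[w,0]=q[w]$. Cut off the $e_j$ slowly over a large distance $y_*$. This changes
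the matrix above by $O(1/y_*)$, so it stays negative definite.

\subsection{Symmetry breaking patterns}

By (\ref{roots}), a stable wall lies in a single closed Weyl chamber
$\overline C$. Each adjoint orbit meets $\overline C$ exactly once, so the two
vacuum orbits determine the boundary conditions.

By a $Z_2$ wall we mean one for which $V$ is even and $\Phi_-$ is conjugate to
$-\Phi_+$ but not to $\Phi_+$. Let $w_0$ be the longest element of the Weyl group.
The involution $\iota=-w_0$ preserves $\overline C$, so stability requires
\begin{equation}\label{iota}
\Phi_+\in\overline C,\qquad \Phi_-=\iota\Phi_+\neq\Phi_+ .
\end{equation}

The involution $\iota$ is nontrivial only for $SU(N)$ with $N\ge3$, $SO(4r+2)$ and
$E_6$, where it is the reflection of the Dynkin diagram \cite{Bourbaki}. Let $J$
be the set of simple roots that vanish on $\Phi_+$. Then $H_+\cap H_-$ has Dynkin
diagram $J\cap\iota J$. Since $\iota\Phi_+\ne\Phi_+$, this diagram omits at least
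one pair of nodes exchanged by $\iota$. Deleting exactly one pair gives the
largest possible semisimple parts of $\fh_0$:
\begin{center}
\begin{tabular}{l|l}
$G$ & largest semisimple core algebras\\ \hline
$SU(N)$, $N\geq3$\ \ & \ $\su(n)\oplus\su(N-2n)\oplus\su(n)$,\quad $1\le n<N/2$\\
$SO(4r+2)$, $r\ge2$\ \ & \ $\su(2r)$\\
$E_6$ & \ $\mathfrak{so}(8)$,\quad or\quad $\su(3)\oplus\su(2)\oplus\su(2)$
\end{tabular}
\end{center}
Each entry occurs: take $\Phi_+$ to be the fundamental weight of one of the two
deleted nodes.

In rank at most five, the entries are contained in $\su(4)$ or $\su(2)^{\oplus3}$.
Neither contains $\su(3)\oplus\su(2)$. Hence \emph{a stable adjoint $Z_2$ wall with
the standard model group on its core requires rank at least six}. In rank six the
only groups are $SU(7)$ and $E_6$, and only $SU(7)$ allows $\su(5)$ on the core.
We now apply (\ref{bound}) to the walls mentioned in the Introduction.

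\emph{$SU(2n+1)$.} The topological kinks of Ref.~\cite{PV} are labeled by an
integer $j=0,\dots,n$, called $q$ there. A block of $n+1-j$ eigenvalues changes
order with a block of $n-j$ eigenvalues, so there are at least $2(n+1-j)(n-j)$
unstable modes. For $SU(5)$ and $j=1$ these are the four modes found numerically
in that work. Only $j=n$ can be stable, whatever the potential, as the conjecture
of Ref.~\cite{PV} requires.

\emph{$SO(10)$.} The wall with core $U(3)\times U(2)$ joins $(-1,-1,-1,-1,-1)$ to
$(1,1,1,-1,-1)$. The three roots $e_i+e_j$ with $i<j\le3$ change sign, giving at
least six tachyons. This answers the question of Ref.~\cite{E6} in the negative.
The wall with $\Phi_-=-\Phi_+$ has at least twenty.

Both statements contradict Ref.~\cite{Chavez}. The discrepancy can be checked
directly. The Hessian eigenvalue in Eq.~(65) of that paper is negative everywhere,
so a constant $w$ already gives $q[w]<0$. The corresponding zero mode, $\tanh ky$,
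has a node and is not the ground state.

\emph{$E_6$.} The wall of Ref.~\cite{E6} joins $\lambda$ to $-\lambda'$, up to
scale, where $\lambda$ and $\lambda'$ are weights of the $\mathbf{27}$ that differ
by a root. The sixteen roots with $\alpha(\lambda)=1$ split under the common
$SU(5)$ into sets of $1$, $10$ and $5$, with $\alpha(\lambda')=-1$, $0$ and $1$
respectively. The last five change sign across the wall. It therefore has at least
ten unstable modes for every potential, with or without gravity.

\subsection{Stable walls for every allowed pattern}\label{suff}

Consider a straight wall in $\overline C$,
\begin{equation}\label{straight}
\Phi=P+\phi(y)M,\qquad |M|=1,\qquad \phi'>0,
\end{equation}
and suppose that $\Hess V$ is positive definite on $\ft\cap M^\perp$ along it.
Each $f_\alpha$ either vanishes identically or has no zero. Since $\nabla V$ is
parallel to $M$ along the wall, $M$ is an eigenvector of $U$. In that direction
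$L$ has the nodeless zero mode $\phi'$, so there is no negative mode and the
kernel is one-dimensional.

Every element of $\fh_0\cap M^\perp$ is conjugate under $H_0$ to an element of
$\ft\cap M^\perp$. So $U$ is positive on $\fh_0\cap M^\perp$, and $L$ has no
negative or zero mode there. By (\ref{roots}), for $\g\ne0$ \emph{the graviton is
the only normalizable mode of such a wall}. The two $SU(5)$ walls of
Refs.~\cite{Melfo,Pantoja} are of this type.

In Appendix~\ref{appB} we construct, for every pair (\ref{iota}), an even
invariant polynomial $V$ with such a wall joining $\Phi_-$ to $\Phi_+$. Its core
group is $H_+\cap H_-$. We conclude that \emph{condition (\ref{iota}) is necessary
and sufficient for a pair of $Z_2$-related vacua to be joined by a stable wall for
some potential}.

\subsection{Exact $SU(7)$ walls}

Sixth-order potentials suffice for the examples of most interest. Let $N=2n+l$ and
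$\kappa=l/N>1/3$. Represent $\Phi$ by a traceless hermitian matrix with
$|\Phi|^2=2\Tr\Phi^2$, and put
\[
\Phi=\frac{v\,X}{\sqrt{2N\kappa(1-\kappa)}},\qquad p_j=\frac1N\Tr X^j,\qquad
T=\frac1\kappa\left(\frac{p_2}{1-\kappa}-1\right).
\]
With $\epsilon=4v^2/9$ and $B=2+\epsilon(3-T)$, define
\begin{align}
V&=V_\ell(T)-\frac{v^2b^2B\,[p_4-\pi_4(T)]}{4\kappa(1-\kappa)(3\kappa-1)},
\label{V6}\\
V_\ell(T)&=\tfrac12v^2b^2(1-T)^2-\tfrac2{27}v^4b^2\,T(3-T)^2,\nonumber\\
\pi_4(T)&=(1-\kappa)\left[1+6\kappa^2T+\kappa(1-3\kappa+3\kappa^2)T^2\right].
\nonumber
\end{align}
We claim that this potential has the wall
\begin{gather}
X=\hat P+t\hat M,\qquad t=\tanh by,\qquad
A=-\tfrac{v^2}{9}\left(2\ln\cosh by+\tfrac12t^2\right),\label{sol}\\
\hat P={\rm diag}(1_n,0_l,-1_n),\qquad
\hat M={\rm diag}(\kappa1_n,(\kappa-1)1_l,\kappa1_n).\nonumber
\end{gather}
The profile and warp factor are those of Ref.~\cite{Melfo}. They solve (\ref{bg})
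for one field $\phi=vt$ with potential $V_\ell(t^2)$.

The plane $X=\lambda\hat P+t\hat M$ is the fixed set of
$S(U(n)\times U(l)\times U(n))$, so $\nabla V$ is tangent to it. On this plane put
$\delta=(\lambda^2-1)/\kappa$. Then $T=t^2+\delta$ and
\[
p_4-\pi_4=\kappa(1-\kappa)(1-3\kappa)\left[2(1-T)\delta+(1+\kappa)\delta^2\right].
\]
Using $dV_\ell/dT=-\frac12v^2b^2(1-T)B$, we obtain
\begin{equation}
V=V_\ell(t^2)+\tfrac14v^2b^2\left[\kappa B-\epsilon(1-t^2)\right]\delta^2
+O(\delta^3).
\end{equation}
There is no term linear in $\delta$, so (\ref{sol}) is a solution. For
$\kappa>1/3$ and $|t|\le1$ the square bracket is positive, so the Hessian is
positive along $\hat P$. The eigenvalues of $X$ stay ordered, so the wall lies in
one chamber.

The remaining directions of $\ft$ are traceless within one of the three blocks.
Use the metric $N^{-1}\Tr$ on $X$. The gradient of $\kappa(1-\kappa)V/(v^2b^2)$ is
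then the traceless part of a polynomial $\mathsf p(X)$ whose coefficients are
invariants. These coefficients are stationary under the variations in question.
So $\Hess V$ on a block is $b^2\,d\mathsf p/dx$ evaluated at the eigenvalue of
that block.

For (\ref{V6}), $\mathsf p$ is cubic with leading coefficient $-B/(3\kappa-1)$.
Put $Y=x-\kappa t$, which takes the values $1,-t,-1$ on the blocks, and
$C(x)=(Y^2-1)(Y+t)$. The field equation sets the gradient equal to
$-t(1-t^2)B\hat M$, which is the traceless part of $-tBY^2$. Hence
\[
\mathsf p=-tBY^2-\frac{B\,C}{3\kappa-1}+{\rm const}.
\]
The Hessian eigenvalues on the middle and outer blocks are therefore
\begin{equation}\label{blocks}
U_l=b^2B\left[2t^2+\frac{1-t^2}{3\kappa-1}\right]>0,\qquad
U_{n,\pm}=-2b^2B\left[\pm t+\frac{1\pm t}{3\kappa-1}\right].
\end{equation}

For $n=1$ the outer blocks have no traceless directions. The wall is then stable
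for all $N\ge4$, $v$ and $b$. For $N=7$ it has, up to finite quotients,
\begin{equation}
H_\pm=SU(6)\times U(1),\qquad H_0=SU(5)\times U(1)^2 .
\end{equation}
This is the core group sought in Ref.~\cite{E6}, with the $SU(5)$ contained in a
larger simple group on both sides.

For $(n,l)=(2,3)$ we add $\frac{49}{12}v^2b^2\,d\,\Sigma$ to $V$, where $d>0$ and
\begin{equation}
\Sigma=\tfrac16p_6-\tfrac{19}{40}p_2p_4-\tfrac{17}{90}p_3^2+\tfrac{77}{240}p_2^3 .
\end{equation}
On the wall,
\[
p_2=\tfrac4{49}(7+3t^2),\qquad p_3=\tfrac{12}{343}(21t-t^3),\qquad
p_4=\tfrac4{2401}(343+378t^2+39t^4).
\]
With these values, the gradient polynomial of $\Sigma$ factorizes up to a constant:
\[
x^5-\tfrac{19}{10}p_2x^3-\tfrac{17}{15}p_3x^2
+\left(\tfrac{77}{40}p_2^2-\tfrac{19}{20}p_4\right)x
=\left[x^2+\tfrac27tx-\tfrac{21+19t^2}{245}\right]C(x)+{\rm const}.
\]
So $\nabla\Sigma$ vanishes on the wall. By homogeneity, $\Sigma$ vanishes on the
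whole plane. The solution and the Hessian along $\hat P$ are unchanged.

The eigenvalue $U_l$ increases by $\frac3{35}b^2d(1-t^2)^2$. With $\tau=1\pm t$,
the other two become
\[
U_{n,\pm}=b^2\left[B(2-9\tau)+\tfrac{16}{35}d\,\tau^2(3+\tau)\right].
\]
For $d\ge8(2+3\epsilon)$ this is at least $b^2B(2-9\tau+\frac{384}{35}\tau^2)$,
which is positive because the discriminant is negative. We obtain a second stable
$SU(7)$ wall, with
\begin{equation}
H_\pm=SU(5)\times SU(2)\times U(1),\qquad
H_0=SU(3)\times SU(2)\times SU(2)\times U(1)^2 .
\end{equation}

\subsection{Quasi-localized gauge bosons}

Along a root with $f_\alpha\not\equiv0$, the mass term in (\ref{vec}) is
$\g^2f_\alpha^2$. Massive bulk fields are expected to produce resonances on the
brane \cite{DRT}, and the vector propagator is known for a thin brane with a
constant bulk mass \cite{FGG}. We now treat a smooth wall, assuming that
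$e^{A+k_\pm|y|}\to c_\pm>0$ at the two ends. This holds for all the walls
constructed here.

Let $1/\mathcal D(m)$ be the outgoing Green function of (\ref{vec}) with both
points at $y=0$, for real $m>0$. Appendix~\ref{appC} shows that, as $\g,m\to0$,
\begin{equation}\label{D}
\mathcal D=\g^2I_\alpha-\frac{2m^2}{k}\left(\ln\frac\Lambda m+\frac{i\pi}2\right)
+o(m^2)+O(\g^4),\qquad I_\alpha=\int e^{2A}f_\alpha^2\,dy .
\end{equation}
Here $2/k=\sum_\pm k_\pm^{-1}$ and
$(2/k)\ln\Lambda=\sum_\pm k_\pm^{-1}[\ln(2k_\pm c_\pm)-\gamma_E]$, with $\gamma_E$
the Euler constant. Define the small mass $m_0$ and the width $\Gamma$ by
\begin{equation}\label{res}
m_0^2\ln\frac\Lambda{m_0}=\tfrac12k\,\g^2I_\alpha,\qquad
\frac\Gamma{m_0}=\frac{\pi}{2\ln(\Lambda/m_0)} .
\end{equation}
For $m-m_0=O(\Gamma)$, Eq.~(\ref{D}) takes the Breit-Wigner form
\[
\mathcal D=-\frac2k\ln\frac{\Lambda}{m_0}\,(m^2-m_0^2+im_0\Gamma)\,[1+o(1)].
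\]

This corrects the thin-wall estimate of Ref.~\cite{Pantoja}. That work gives
$m_0^2=\mathcal M_W^4/2k^2$ and $\Gamma/m_0=\pi\mathcal M_W^2/2k^2$ in both broken
sectors, where $\mathcal M_W$ is the bulk mass. In the thin-wall limit,
$k\g^2I_\alpha$ equals $\mathcal M_W^2$ for generators broken on both sides and
$\mathcal M_W^2/2$ for those broken on one side. The logarithm also follows from
the Hankel-function condition of that work, once both powers $m^{\pm\nu}$ are kept
in $H^{(1)}_\nu$ at small $\nu$.

\section{Summary and conclusions}\label{concl}

For any compact gauge group and any scalar representation, the normalizable scalar
modes of a self-gravitating Higgs wall are counted by the operator (\ref{L}).
Mixing with the metric adds the term $\frac43\Phi'\Phi'^{\,T}$ to the Hessian.
Mixing with the gauge field removes the Nambu-Goldstone modes and leaves the
number of tachyons unchanged.

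For an adjoint field, each crossing of a root hyperplane gives two tachyons. The
boundary conditions of stable $Z_2$ walls are exactly those in (\ref{iota}). This
rules out the $SO(10)$ and $E_6$ candidates discussed above for every potential.
It also singles out $SU(7)$, for which we found exact stable walls with $SU(5)$ or
$SU(3)\times SU(2)\times SU(2)$ on the core.

Our results are classical and concern linear perturbations. The list of core
groups assumes one adjoint field, odd under $Z_2$, and does not apply to models
with further scalars such as that of Ref.~\cite{Arai}. Whether bulk confinement
localizes the core gauge fields of the $SU(7)$ walls is a nonperturbative question
that we have not addressed.

\appendix

\section{Linearized equations}\label{appA}

We work in the gauge $\chi=0$, where $\varphi=u$ and $\mathcal A_y=\beta_\fg$. The
variation of $D_a\Phi$ is $\partial_a\varphi-\rho\mathcal A_a$. The background
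field strength vanishes, and $\rho^T\Phi'=0$ by (\ref{gauss}). Hence
$\mathcal A_a$ drops out of the linearized Einstein equations, and the metric
fluctuation drops out of the linearized Yang-Mills equations.

The off-diagonal $\mu\nu$, the $\mu y$ and the $yy$ Einstein equations are
\begin{gather}
\omega=-2\psi,\qquad 3(\psi'+2A'\psi)=-\langle\Phi',u\rangle,\label{E1}\\
12A'(\psi'-A'\omega)+3e^{-2A}m^2\psi
=\langle\Phi',u'\rangle-\omega|\Phi'|^2-\langle\nabla V,u\rangle .\label{E2}
\end{gather}
The remaining one follows from the Bianchi identity. The second equation in
(\ref{E1}) is the $\mathbb R$ component of (\ref{ec}). Using (\ref{E1}) and
(\ref{bg}) in (\ref{E2}) gives
\[
3e^{-2A}m^2\psi=\langle\Phi',u'+2\psi\Phi'\rangle-\langle\Phi'',u\rangle .
\]
Since $\Pi=u'-\rho\beta_\fg+2\psi\Phi'$, this is the $\mathbb R$ component of
(\ref{eb}).

The linearized Yang-Mills equation is
\begin{equation}
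\nabla^a(\partial_a\mathcal A_b-\partial_b\mathcal A_a)
+\rho^T(\partial_b\varphi-\rho\mathcal A_b)-(\partial_b\rho)^T\varphi=0 .
\end{equation}
Its transverse part is (\ref{vec}). Its longitudinal and $y$ parts are
\[
(e^{2A}\beta_\fg)'=e^{2A}\rho^Tu,\qquad
e^{-2A}m^2\beta_\fg+\rho^T(u'-\rho\beta_\fg)-\rho'^{\,T}u=0 .
\]
These are the $\fg$ components of (\ref{ec}) and (\ref{eb}).

Finally, the linearized Higgs equation is
\begin{equation}
e^{-2A}m^2u+e^{-4A}\left[e^{4A}(u'-\rho\beta_\fg)\right]'-\rho'\beta_\fg
+(4\psi'-\omega')\Phi'-2\omega\nabla V=(\Hess V)u .
\end{equation}
With $\omega=-2\psi$ and (\ref{bg}), it becomes
\[
e^{-4A}(e^{4A}\Pi)'=(\Hess V)u-e^{-2A}m^2u+\cR'\beta-4(\psi'+2A'\psi)\Phi' .
\]
By (\ref{E1}) the last term is $\frac43\langle\Phi',u\rangle\Phi'$, which gives
(\ref{ea}).

\section{Polynomial potentials for the allowed patterns}\label{appB}

By Chevalley's restriction theorem \cite{Bourbaki}, every polynomial on $\ft$ that
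is invariant under the Weyl group $W$ extends uniquely to an invariant polynomial
on $\fg$. It is therefore enough to construct $V$ on $\ft$, invariant under
$\widetilde W=W\times\{\pm1\}=W\cup W\iota$.

Given (\ref{iota}), write $\Phi_\pm=\ell(\pm v)$, where $\ell(\phi)=P+\phi M$,
$|M|=1$ and $P\perp M$. Then $\iota\ell(\phi)=\ell(-\phi)$. Let
$\ell,\ell_1,\dots,\ell_r$ be the distinct images of this line under
$\widetilde W$. Let $\mathcal S$ be the finite set consisting of the orbit of
$\Phi_+$ and the intersection points of these lines. It meets $\ell$ at a
symmetric set of values $\phi_j$, which includes $\pm v$.

No $\phi_j$ lies in $(-v,v)$. Points of the open segment have smaller norm than
$\Phi_+$, so they are not in its orbit. Suppose that $\ell(\phi)=w\ell(\tilde\phi)$
with $|\phi|<v$ and $w\in W$. Comparing norms gives $|\tilde\phi|=|\phi|$, so both
points lie in $\overline C$ and must coincide. Then $w$ is a product of
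reflections in roots that vanish at $\ell(\phi)$. Positive roots are nonnegative
on the segment, so these roots vanish on all of $\ell$. Hence $w\ell=\ell$.

\emph{The profile.} Put $K=8r+4$. Choose an even polynomial $h$ with
$h=v-\phi+O((\phi-v)^K)$ at $v$, and $h=O((\phi-\phi_j)^K)$ at each $\phi_j$ with
$|\phi_j|>v$. Adding a large multiple of $\prod_j(\phi-\phi_j)^{2K}$ makes $h>0$
on $(-v,v)$. Set
\[
\mathcal W=\int_0^\phi h,\qquad \phi'=h(\phi),\qquad A'=-\mathcal W/3,\qquad
V_*=\tfrac12h^2-\tfrac23\mathcal W^2 .
\]
This is a one-field wall for the even potential $V_*$, with
$k_\pm=\mathcal W(v)/3>0$. Near $\phi=v$, up to terms of order $K$,
\[
V_*=\mathcal F((\phi-v)^2),\qquad
\mathcal F(s)=\tfrac s2-\tfrac23\left(\mathcal W(v)-\tfrac s2\right)^2,
\]
and $d\mathcal F/ds>0$ at $s=0$. Near each $\phi_j$ with $|\phi_j|>v$, $V_*$ is
constant up to terms of order $K$.

\emph{Interpolation at $\mathcal S$.} Choose a polynomial $V_0$ on $\ft$ with the
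following expansions, up to terms of order $K$. At each $p$ in the orbit of
$\Phi_+$ it equals $\mathcal F(|X-p|^2)$. At each point in the orbit of another
$\ell(\phi_j)$ it equals the constant $V_*(\phi_j)$. These data are consistent,
because the norm of a point determines $|\phi_j|$. They are also invariant, so by
averaging we may take $V_0$ to be $\widetilde W$-invariant.

Let $\Delta(X)=V_*(\langle X,M\rangle)-V_0(X)$. This function is invariant under
the stabilizer $\widetilde W_\ell$ of the line. Along $\ell$, it vanishes to order
$K$ at every $\phi_j$, and its normal gradient $\nabla_\perp\Delta$ vanishes to
order $K-1$.

\emph{Correction along the line.} For each $i$ choose an affine function
$\lambda_i$ that vanishes on $\ell_i$ but not identically on $\ell$. If the two
lines are disjoint, choose it constant on $\ell$. Then $\Theta=\prod_i\lambda_i^4$
is nonnegative and vanishes to fourth order on every $\ell_i$. All complex zeros
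of $\Theta|_\ell$ are among the $\phi_j$, with multiplicity at most $4r$. So the
following functions on $\ell$ are polynomials in $\phi$, vanishing to at least
third order at each $\phi_j$:
\[
Z_0=\Delta/\Theta,\qquad
Z_1=(\nabla_\perp\Delta-Z_0\nabla_\perp\Theta)/\Theta .
\]
Write $X=\ell(\phi)+x$ with $x\perp M$, and for $c>0$ define
\begin{equation}
Z=\Theta\left(Z_0(\phi)+\langle Z_1(\phi),x\rangle+c|x|^2\right),\qquad
V=V_0+\frac1{|\widetilde W_\ell|}\sum_{\gamma\in\widetilde W}Z\circ\gamma .
\end{equation}

The terms with $\gamma\notin\widetilde W_\ell$ vanish to fourth order on $\ell$.
Each of the others has the same value and gradient as $\Delta$ on $\ell$. Hence
$V=V_*$ on $\ell$, and $\nabla V$ is parallel to $M$ there. The one-field wall
therefore solves (\ref{bg}).

For $c=0$, the Hessian of $V$ on $\ft$ at $\Phi_\pm$ is that of $V_0$, a positive
multiple of the identity. It stays positive near the two ends. The term
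proportional to $c$ adds a nonnegative multiple of the identity on $M^\perp$,
which is strictly positive on the open segment. By compactness, for large $c$ the
Hessian is positive on $\ft\cap M^\perp$ along the whole segment, as required in
Sec.~\ref{suff}.

The vacua $\Phi_\pm$ are local minima of $V$. As in Ref.~\cite{Melfo}, $V$ is
unbounded below at large $\phi$. If nonpolynomial potentials are allowed, a smooth
invariant change of $V$ away from the orbit of the segment makes the vacua global
minima without affecting the wall or its spectrum.

\section{The vector Green function}\label{appC}

Let $a_\pm$ be the solutions of (\ref{vec}) that are outgoing at $\pm\infty$. They
carry nonzero flux, so they have no zeros. With $s_\pm=e^{2A}a_\pm'/a_\pm$ we have
$\mathcal D=s_-(0)-s_+(0)$. We treat $y>0$ and drop the labels $+$ and $\alpha$.

Take $z(0)=0$, fix a small $x>0$, and define $y_1$ by $mz(y_1)=x$. Then
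$ze^A\to1/k$ at infinity, and $y_1=k^{-1}\ln(kcx/m)+o(1)$ as $m\to0$. The function
$e^{A/2}a$ obeys a Schr\"odinger equation in $z$ with potential
\[
\mathcal V=e^{2A}\left(\tfrac34A'^2+\tfrac12A''+\g^2f^2\right).
\]
The product $z^2\mathcal V$ is bounded, and tends to $3/4$ as $z\to\infty$ and
$\g\to0$. In the variable $\zeta=mz\ge x$, the potential $\mathcal V/m^2$ therefore
converges in $L^1$ to $3/(4\zeta^2)$. By its Volterra equation, the outgoing
solution converges, with its derivative, to a multiple of
$\zeta^{1/2}H_1^{(1)}(\zeta)$. Hence
\begin{equation}\label{sY}
s(y_1)=\frac{m^2}k\left[\frac{H_0^{(1)}(x)}{xH_1^{(1)}(x)}+o(1)\right]
=\frac{m^2}k\left[\ln\frac2x-\gamma_E+\frac{i\pi}2+O(x^2\ln^2x)+o(1)\right].
\end{equation}

Integrating the Riccati equation for $s$ gives
\begin{equation}\label{ric}
s(y)=s(y_1)-\g^2\int_y^{y_1}e^{2A}f^2+m^2(y_1-y)+\int_y^{y_1}e^{-2A}s^2 .
\end{equation}
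The first three terms together are bounded by $C\mathcal N(y)$, where
$\mathcal N=\g^2e^{2A}+m^2(y_1-y+|\ln x|)$. If $|s|\le2C\mathcal N$ on $[y,y_1]$,
the last term is at most
\[
C_1\left(\g^4e^{2A(y)}+m^2x^2\ln^2x\right)
\le C_1\left(\g^2+x^2|\ln x|\right)\mathcal N(y).
\]
For small $\g$ and $x$ this is less than $C\mathcal N$. By continuity, the bound
on $s$ holds down to $y=0$.

Also $\g^2\int_{y_1}^\infty e^{2A}f^2=O(\g^2m^2/x^2)$. Insert (\ref{sY}) and the
value of $y_1$ in (\ref{ric}), let $\g,m\to0$, and then let $x\to0$. The result is
\[
-s_+(0)=\g^2\int_0^\infty e^{2A}f^2dy
-\frac{m^2}{k_+}\left(\ln\frac{2k_+c_+}m-\gamma_E+\frac{i\pi}2\right)
+o(m^2)+O(\g^4).
\]
Adding the corresponding expression for $y<0$ gives (\ref{D}).

\end{document}
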